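\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title[Purely Absolutely Continuous Spectrum]{Purely Absolutely Continuous
Spectrum of a Polyharmonic Operator with a Subexponentially Approximated
Limit-Periodic Potential in Dimension Two.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=(-\Delta)^l+\sum_r V_r$ in dimension two, where the $V_r$ are bounded
periodic potentials with doubling periods and
$\|V_r\|_\infty\le \hat C\exp(-2^{\eta r})$. We show that the spectrum of $H$
contains a semiaxis on which it is purely absolutely continuous, provided
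$\eta>1/2$ and $l\ge6$, or $\eta>1/3$ and $l\ge10$, or $\eta>2$ and $l\ge2$.
Thus for $l\ge 6$ the periodic approximations may converge more slowly than any
exponential of the period.
\end{abstract}

\maketitle

\section{Main Results.}

The subject of this paper is the operator
\begin{equation}\label{H}
H=(-\Delta)^l+V(x),\qquad V=\sum_{r=1}^\infty V_r,
\end{equation}
in $L_2(\R^2)$, where $l\ge2$ is an integer. Each $V_r$ is real, measurable and
periodic with respect to $2^{r-1}\Gamma$, where $\Gamma$ is a rectangular
lattice, and
\begin{equation}\label{decay}
\|V_r\|_\infty\le\hat C\exp(-2^{\eta r}).
\end{equation}
No smoothness is assumed. As a function of the period, the bound \eqref{decay}
is superexponential if $\eta>1$ and subexponential if $\eta<1$.

In dimension one, absolute continuity for rapidly approximated limit-periodic
potentials is classical; see \cite{AS,PT} and the survey \cite{DF}. For periodic
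Schr\"odinger operators in higher dimensions the spectrum is absolutely
continuous \cite{Th} and contains a semiaxis \cite{DT,Pa}. Limit-periodic ones
can have Cantor spectrum \cite{DFG}.

The closest earlier work is that of Karpeshina and Lee \cite{KL1,KL2}. They
proved that the spectrum of \eqref{H} contains a semiaxis, and that the branch of
the spectrum generated by eigenfunctions close to plane waves is absolutely
continuous, if
\[
l\ge6,\qquad \eta>2+\frac{64}{2l-11}.
\]
Their theorem leaves open the presence of singular spectrum on the semiaxis, and
their iteration relies on superexponential decay. In \cite{KL3} they treated
$l=1$ for trigonometric polynomials $V_r$, again with superexponential decay.
Skriganov and Sobolev \cite{SS} obtained a semiaxis in the spectrum when $V$ is
periodic in one direction. Kr\"uger \cite{Kr} proved pure absolute continuity on
$\Z^d$ when $\|V_r\|_\infty$ decays sufficiently fast. For quasi-periodic
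potentials see \cite{KPS}.

We prove the following. Put
\begin{equation}\label{etal}
\eta_l=\begin{cases}2,& 2\le l\le5,\\ 1/2,& 6\le l\le 9,\\ 1/3,& l\ge10.\end{cases}
\end{equation}

\begin{Thm}\label{main}
Let $l\ge2$ and let \eqref{decay} hold with $\eta>\eta_l$. Then there is
$\lambda_*=\lambda_*(l,\eta,\hat C,\Gamma)$ such that
\begin{enumerate}
\item the spectrum of $H$ contains $[\lambda_*,\infty)$;
\item the spectrum of $H$ in $[\lambda_*,\infty)$ is purely absolutely continuous.
\end{enumerate}
\end{Thm}

This strengthens the theorem of \cite{KL2} in three ways. In the whole range
$l\ge6$ of that paper, superexponential decay is replaced by subexponential
decay. Eigenvalues and singular continuous spectrum are excluded from the
semiaxis. Finally, the orders $2\le l\le5$ are covered.

Let us describe the method. We construct no eigenfunctions of $H$. We follow
instead the resonance set of the $n$-th periodic approximant, that is, the set of
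quasimomenta at which it has an eigenvalue very close to a given energy. We prove
by induction that this set meets every segment (for $l\ge10$, also every arc of a
parabola) in a very small set. The inductive step is a Cartan estimate. It works
if the number of Bloch eigenvalues close to the given energy is much less than
$L^\eta$, where $L$ is the period. The trivial bound for this number is of order
$L^2$, which leads to $\eta>2$. However, these eigenvalues correspond to lattice
points in an earlier resonance set. That set is essentially semi-algebraic and,
by induction, contains no long segments or parabolic arcs. Hence it has only
about $L^{1/2}$, respectively $L^{1/3}$, lattice points.

To exclude gaps we measure the convex arcs of the isoenergetic curve against the
concave ones. The difference is unchanged when the curve is folded into a smaller
cell, it is almost unchanged by the next term of the potential, and it vanishes
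in a gap. To exclude singular spectrum we show that mollifications of the
spectral measures converge in $L_1$.

Several ingredients are borrowed. Determinants along complexified curves of
quasimomenta, with Rouch\'e's theorem, are the main tool of \cite{KL1}, and
Cartan's estimate is applied to limit-periodic operators in \cite{Kr}. The
combination of a matrix-valued Cartan estimate with a semi-algebraic count of
resonances is due to Bourgain, Goldstein and Schlag \cite{BGS,Bo}. Our lattice
point count uses the determinant method of Bombieri and Pila \cite{BP}, combined
with smooth parametrization as in \cite{PW}. Proving band overlap from
non-constancy of the counting function is classical \cite{DT}. Comparing convex
and concave arcs is the idea by which a disc is shown not to be scissors
congruent to a square \cite{DHK}.

We do not claim that the numbers \eqref{etal} are optimal. In particular, we do
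not decide whether every $\eta>0$, or a power decay of $\|V_r\|_\infty$ in the
period, would suffice, and we do not treat $l=1$. The values $1/2$ and $1/3$ are
the Bombieri--Pila exponents of conics and cubics.

Section 2 contains the induction. Part 1 of Theorem \ref{main} is proved in
Section 3, and Part 2 in Section 4.

\section{Recurrent Procedure.}

\subsection{Periodic Approximants.}

Subtracting a constant from $H$ and doubling $\hat C$, we may assume that each
$V_r$ has mean zero. Put $v=\sum_r\|V_r\|_\infty$. We choose the axes so that the
dual lattice of $\Gamma$ is $\Lambda=b_1\Z\times b_2\Z$. Positive constants $C,c$
depend only on $l,\eta,\hat C,\Gamma$. The energy is written as $\lambda=k^{2l}$,
and $k$ is always large.

For $L$ a power of two, let
\[
H_L=(-\Delta)^l+W_L,\quad W_L=\sum_{2^{r-1}\le L}V_r,\quad
\Lambda_L=L^{-1}\Lambda,\quad K_L=[0,b_1/L)\times[0,b_2/L).
\]
For large $L$ we have
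$\sum_{2^{r-1}>L}\|V_r\|_\infty\le\epsilon(L):=\exp(-L^\eta)$. The Fourier
transform turns $H_L$ into the direct integral over $t\in K_L$ of the operators
$H_L(t)$ in $\ell^2(\Lambda_L)$ with matrices
\[
H_L(t)_{pq}=(t+p)^{2l}\delta_{pq}+\widehat W_L(p-q).
\]
Here $z^{2l}=(z_1^2+z_2^2)^l$, so the formula makes sense for $t\in\C^2$. The
second term has zero diagonal and norm at most $v$. A shift of $t$ by a vector
of $\Lambda_L$ gives a unitarily equivalent operator. If $L'\ge L$, then
\begin{equation}\label{fold}
\Bigl\|H_{L'}(t)-\bigoplus_{q\in\Lambda_{L'}\cap K_L}H_L(t+q)\Bigr\|\le\epsilon(L),
\end{equation}
and the sum has $(L'/L)^2$ terms.

For real $t$ we use three quantities:
\begin{itemize}
\item $d_L(t)$, the distance from $\lambda$ to the spectrum of $H_L(t)$;
\item $N_L(t,\delta)$, the number of eigenvalues in $[\lambda-\delta,\lambda+\delta]$;
\item $f_L(t)$, the number of eigenvalues below $\lambda$.
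\end{itemize}
By the min-max principle,
\begin{equation}\label{count}
N_L(t,\delta)\le\#\{z\in t+\Lambda_L:|z^{2l}-\lambda|\le\delta+v\},\qquad
N_L(t,1)+f_L(t)\le Ck^2L^2 .
\end{equation}
We also note that for $z\in\R^2$ and $w\in\C^2$ with $|w|\le1$,
\begin{equation}\label{lip}
|(z+w)^{2l}-z^{2l}|\le C|w|\bigl(k^{2l-1}+|z^{2l}-\lambda|\bigr).
\end{equation}

\subsection{Semi-algebraic Sets and Polynomial Models.}

A set has \emph{complexity at most} $M\ge2$ if it is a Boolean combination of at
most $M$ polynomial inequalities of degree at most $M$. We use four known facts.

\smallskip
(F1) \emph{Quantifier elimination and cylindrical decomposition}
\cite[Chapters 5, 11, 14]{BPR}. A set defined from sets of complexity at most $M$
by a first-order formula of bounded length has complexity at most $M^C$. If it
lies in $\R$, it has at most $M^C$ components. Given at most $M$ plane sets of
complexity at most $M$, one can cut the $x$-axis at $M^C$ points or fewer, and
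find over each remaining interval at most $M^C$ disjoint analytic graphs
$y=y_i(x)$ of complexity at most $M^C$, so that over this interval each of the
sets is a union of graphs and of bands bounded by consecutive graphs.

(F2) \emph{The Yomdin--Gromov lemma} \cite[Theorem 1]{BN}. A subset of $[0,1]^2$
of dimension at most one and complexity at most $M$ is covered by the images of
at most $C_jM^C$ maps $\phi:(0,1)\to[0,1]^2$ whose derivatives up to order $j$
are bounded by $j!$.

(F3) \emph{The Bombieri--Pila theorem} \cite{BP}. An absolutely irreducible real
plane curve of degree $D\ge2$ contains at most
$C_{D,\varepsilon}R^{1/D+\varepsilon}$ points of $\Z^2\cap[-R,R]^2$, for every
$\varepsilon>0$ and $R\ge1$.

(F4) An ellipse or a hyperbola contains at most $C_\varepsilon R^\varepsilon$ such
points. Indeed, if it contains five, it has an equation with integer coefficients
of size $O(R^8)$. Completing squares leads to $X^2-aY^2=b$ with $ab\neq0$, where
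$a,b,X,Y$ are integers bounded by a power of $R$. This equation has
$O(R^\varepsilon)$ such solutions \cite[Lemma 3.5]{VW}.
\smallskip

\begin{Lem}\label{model}
For large $L$, the cell $K_L$ can be cut into at most $(kL)^C$ rectangles, on each
of which the following holds.
\begin{enumerate}
\item There are $a_-\in[\lambda-1,\lambda-\frac34]$ and
$a_+\in[\lambda+\frac34,\lambda+1]$ that are not eigenvalues of $H_L(t)$ for any
$t$ in the rectangle.
\item There are an integer $j\le Ck^2L^2$, isometries $U^0(t)$ of $\C^j$ onto the
spectral subspace of $H_L(t)$ for $(a_-,a_+)$, and Hermitian matrices $A^0(t)$
such that $H_L(t)U^0(t)=U^0(t)A^0(t)$.
\item There are $U(t)$ and Hermitian $A(t)$, polynomial in $t$ of degree at most
$(kL)^C$, with $\|U-U^0\|\le\epsilon(L)$ and $\|A-A^0\|\le\epsilon(L)$.
\end{enumerate}
\end{Lem}

\begin{Cor}\label{sets}
There is a set $X_L\subset K_L$ of complexity at most $(kL)^C$ with
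\[
\{t\in K_L:d_L(t)\le2\epsilon(L)\}\subset X_L\subset\{t:d_L(t)\le4\epsilon(L)\}.
\]
There is a $\Lambda_L$-periodic integer-valued function $\tilde f_L$, bounded by
$Ck^2L^2$, whose level sets in $K_L$ have complexity at most $(kL)^C$, and which
equals $f_L$ wherever $d_L>\epsilon(L)$.
\end{Cor}

\begin{proof}
Fix a real $t_0$. By \eqref{count} we can choose $a_\pm$ at distance at least
$c(kL)^{-2}$ from the spectrum of $H_L(t_0)$. The circle with diameter
$[a_-,a_+]$ is then at least as far from the spectrum. By \eqref{lip} and the
Neumann series, there is $r=(kL)^{-C}$ such that, in the complex ball
$|t-t_0|\le r$, the resolvent on this circle is holomorphic in $t$ and bounded by
$C(kL)^2$, and the Riesz projection satisfies $\|P(t)-P(t_0)\|\le1/2$. Identify
the range of $P(t_0)$ with $\C^j$ and put
\[
U^0(t)=P(t)\bigl[I-(P(t)-P(t_0))^2\bigr]^{-1/2}P(t_0),\qquad
A^0(t)=U^0(\bar t)^*H_L(t)U^0(t).
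\]
For real $t$ these have the properties in Part 2 \cite[\S I.4.6, \S I.6.8]{Ka}.
In the ball they are holomorphic and bounded by $(kL)^C$. Hence their Taylor
polynomials of degree $C(L^\eta+\log kL)$ approximate them within $\epsilon(L)$
for $|t-t_0|\le r/2$. This proves the lemma.

Define $X_L$ by the condition $\dist(\lambda,\sigma(A(t)))\le3\epsilon(L)$. Let
$\tilde f_L(t)$ be the number of eigenvalues of $A(t)$ below $\lambda$ plus the
number of eigenvalues of $H_L(t)$ below $a_-$; the latter is constant on each
rectangle. By Descartes' rule, the signs of the $z$-derivatives of
$\det(z-A(t))$ determine how many eigenvalues of $A(t)$ lie below, at and above
$z$. This gives the complexity bounds, and the other assertions follow from
Part 3.
\end{proof}

\subsection{Test Arcs and the Main Estimate.}

A \emph{test arc} is a non-constant map $\gamma:[-1,1]\to\R^2$ of the form
\[
\gamma(s)=t+us+ws^2,\qquad t,u,w\in\R^2 .
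\]
If $l\le9$ we require $w=0$, and if $l\le5$ we also require $u$ to be vertical.
We write $|\gamma|$ for the diameter of the image, so that
$\max(2|u|,|w|)\le|\gamma|\le2|u|+|w|$. The class of test arcs is invariant under
translations and under affine changes of the parameter.

Put $\beta=\min\{1,(\eta-\eta_l)/5\}$ and $B_0=\lceil2\eta/\beta\rceil$. Let
$s_1=1/(1+\beta)$ if $l\le5$, and $s_1=1/(2000B_0)$ if $l\ge6$. Take a large
integer $m$, assume
\begin{equation}\label{range}
2^{m-1}\le k\le2^{m+1},
\end{equation}
and define the scales
\[
L_1=2^{\lfloor s_1m\rfloor},\qquad L_2=L_1^{B_0},\qquad L_{n+1}=L_n^B\quad(n\ge2).
\]
The integer $B\ge B_0$ does not depend on $m$ and is fixed in Section \ref{next}.
An index $n$ will stand for $L_n$, as in $H_n$, $d_n$, $K_n$, $X_n$. Let
\[
\epsilon_n=\exp(-L_n^\eta),\qquad \omega_n=\exp(-L_n^\beta).
\]
We have $L_1\asymp k^{s_1}$ with $s_1<1$, and
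\begin{equation}\label{growth}
L_{n+1}^\beta\ge L_n^{2\eta}.
\end{equation}
Both $k$ and $L_{n+2}$ are bounded by fixed powers of $L_n$. So, for large $m$,
$\omega_n$ is smaller than any prescribed negative power of $kL_{n+2}$, uniformly
in $n$. We use this without further comment.

\begin{Thm}\label{est}
Let $m$ be large and let \eqref{range} hold. For every $n\ge1$ and every test arc
$\gamma$,
\begin{equation}\label{An}
\mes\{s\in[-1,1]:d_n(\gamma(s))\le4\epsilon_n\}\le\frac{\omega_n}{\min\{1,|\gamma|\}}.
\end{equation}
\end{Thm}

For each $n$, the following is an immediate consequence of \eqref{An}.

\begin{Cor}\label{thin}
The set $\{d_n\le4\epsilon_n\}$ contains no test arc of diameter greater than
$\omega_n$. Its intersection with a vertical segment of length at most one has
length at most $\omega_n$.
\end{Cor}

All steps of the induction go through the next lemma, in which $c_0$ is a small
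constant.

\begin{Lem}\label{cartan}
Estimate \eqref{An} holds for a given $n$ if there is
$\delta\in[\omega_n,k^{2l-1}]$ such that
\begin{enumerate}
\item[(a)] $N_n(t,\delta)\le L_n^{\eta_l+2\beta}$ for all $t\in\R^2$;
\item[(b)] every test arc of diameter $\rho=c_0\delta k^{1-2l}$ has a point at
which $d_n\ge\omega_n$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $N=L_n^{\eta_l+2\beta}$ and $h=L_n^\beta$, so that $e^{-h}\le\delta\le e^h$.
First let $|\gamma|=\rho$. Write $T(s)=H_n(\gamma(s))-\lambda$, and let $P$ be the
spectral projection of $T(0)$ for $[-\delta,\delta]$. Its rank is at most $N$. The
operator $G(s)=(T(s)+i\delta P)^{-1}$ satisfies $\|G(0)\|\le1/\delta$ and
$\|T(0)G(0)\|\le1$. By \eqref{lip}, for complex $s$ with $|s|\le12$,
\[
\|(T(s)-T(0))G(0)\|\le C\rho k^{2l-1}/\delta\le1/2 .
\]
So $G$ is holomorphic in this disc and $\|G\|\le2/\delta$. On the range of $P$
consider $F(s)=I-i\delta PG(s)P$, which has norm at most $3$. The operators $T$
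and $F$ are invertible simultaneously, and
\[
F^{-1}=I+i\delta PT^{-1}P,\qquad T^{-1}=G+i\delta\,GPF^{-1}PG .
\]
At the point $s_0$ given by (b), the first identity yields
$|\det F(s_0)|\ge(1+e^{2h})^{-N}\ge e^{-3hN}$. The second yields
$\|T^{-1}\|\le4\cdot3^N/(\delta|\det F|)$, so that
\[
|\det F(s)|\le e^{4hN}d_n(\gamma(s)),\qquad s\in[-1,1].
\]
Let $g=\det F/\det F(s_0)$. Then $g(s_0)=1$ and $|g|\le e^{5hN}$ in the disc. For
such a function Cartan's estimate \cite[\S11.3, Theorem 4]{Le} states that
\[
\mes\{s\in[-1,1]:|g(s)|\le e^{-y}\}\le Ce^{-y/(5hN)},\qquad y>0 .
\]
Since $L_n^\eta/(hN)\ge L_n^{2\beta}$, the left side of \eqref{An} is at most
$\omega':=C\exp(-cL_n^{2\beta})$.

If $|\gamma|>\rho$, cover $[-1,1]$, with multiplicity at most two, by intervals
whose images have diameter $\rho$. This gives the bound $2\omega'$. If
$|\gamma|<\rho$, extend $\gamma$ to the interval $[-R,R]$ whose image has diameter
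$\rho$. Then $R\le C\rho/|\gamma|$, and rescaling the parameter gives the bound
$R\omega'\le C\omega'/|\gamma|$. As $C\omega'\le\omega_n$, the lemma follows.
\end{proof}

\subsection{The First Approximations.}

\subsubsection{The Case $2\le l\le5$, $n=1$.}
Let $L=L_1$, and choose $\delta$ so that $\rho=b_2/L$. By \eqref{count},
$N_1(t,\delta)$ is at most the number of points of $t+\Lambda_L$ with
$\bigl||z|-k\bigr|\le C/L$. This is at most $CkL\le L^{2+2\beta}$, which is (a).

An arc in (b) is a full vertical period, lying over some abscissa $x$. For
$\xi\in\R$ consider the set of $y\in\R$ with $|(\xi^2+y^2)^l-\lambda|\le v+1$. Its
measure is at most $Ck^{1-l}$ for all $\xi$, and at most
$Ck^{2-2l}(k^2-\xi^2)^{-1/2}$ for $|\xi|<k$. It is empty for $|\xi|>k+1/L$. The sum
of these measures over $\xi\in x+(b_1/L)\Z$ is at most
$C(k^{1-l}+Lk^{2-2l})\le C/k<\rho$. So at some point of the arc all diagonal
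entries of $H_1(t)-\lambda$ exceed $v+1$ in modulus, and there $d_1\ge1$. Thus
\eqref{An} holds for $n=1$.

\subsubsection{The Case $l\ge6$, $n=1,2$.}
Let $L$ be $L_1$ or $L_2$, so that $L\le k^{1/1000}$. Choose $\delta$ so that
$\rho=k^{-5.01}$. In view of \eqref{count}, the next two lemmas give (a) and (b).
Hence \eqref{An} holds for $n=1,2$.

\begin{Lem}\label{annulus}
Fix $C_0$ and $\varepsilon>0$. The number of $z\in t+\Lambda_L$ with
$\bigl||z|-k\bigr|\le C_0\rho$ is $O(k^\varepsilon)$, uniformly in $t\in\R^2$.
\end{Lem}

\begin{proof}
Let $z_0$ be one such point. Any other is $z=z_0+(b_1j_1,b_2j_2)/L$ with integers
$|j_1|,|j_2|\le R=CkL$, and
\[
(L/b_2)^2(|z|^2-|z_0|^2)=\alpha_0j_1^2+j_2^2+\alpha_1j_1+\alpha_2j_2=O(L^2k\rho).
\]
Here $\alpha_0=(b_1/b_2)^2$, and $\alpha_1,\alpha_2$ do not depend on $z$. By
Minkowski's theorem on linear forms there are integers $1\le q\le(10R)^4$ and
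$a_0,a_1,a_2$ with
\[
|q\alpha_0-a_0|<(10R)^{-2},\qquad |q\alpha_i-a_i|<(10R)^{-1}\quad(i=1,2).
\]
The integer $a_0j_1^2+qj_2^2+a_1j_1+a_2j_2$ has modulus at most
$0.21+O(L^6k^{-0.01})<1$, so it is zero. Since $a_0\ge1$, this equation defines an
ellipse or a point, and (F4) applies.
\end{proof}

\begin{Lem}\label{start}
Every test arc of diameter $\rho$ has a point at which $d_L\ge k^{-6}$.
\end{Lem}

\begin{proof}
Let $\gamma(s)=t+us+ws^2$. We label the diagonal entries of
$T(s)=H_L(\gamma(s))-\lambda$ by $z\in t+\Lambda_L$. They are
$F_z=(k^2+P_z)^l-k^{2l}$, where
\begin{equation}\label{Pz}
P_z(s)=|z|^2-k^2+2\langle z,u\rangle s+\bigl(|u|^2+2\langle z,w\rangle\bigr)s^2
+2\langle u,w\rangle s^3+|w|^2s^4 .
\end{equation}
Call $z$ \emph{near} if $\bigl||z|-k\bigr|\le2\rho$. For all other $z$ we have
$|F_z|\ge ck^{2l-1}\rho\ge k^{2l-7}$ on $[-1,1]$. For near $z$, the number
$M_z=\max_{[-1,1]}|F_z|$ is comparable to $k^{2l-2}$ times the largest modulus of a
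coefficient of $P_z$.

A nonzero polynomial of degree at most $4l$ is smaller in modulus than
$k^{-0.01}$ times its maximum on $[-1,1]$ only on a subset of measure
$O(k^{-1/(400l)})$. By Lemma \ref{annulus} we can therefore choose
$s_0\in[-1,1]$ such that
\begin{equation}\label{remez}
|F_z(s_0)|\ge k^{-0.01}M_z\quad\text{for all near }z,
\end{equation}
and such that the same inequality holds for one more prescribed polynomial of
degree at most $4l$.

We shall split $T(s_0)$ into a diagonal block $T'$ of size at most two and the
complementary diagonal block $T''$, with
\begin{equation}\label{blocks}
\|T'^{-1}\|\le k^5,\qquad \|T''^{-1}\|\bigl(1+\|T'^{-1}\|\bigr)=o(1).
\end{equation}
(If $T'$ is empty, read $\|T'^{-1}\|=0$.) The off-diagonal blocks have norm at
most $v$, so the Schur complement formula then gives $\|T(s_0)^{-1}\|\le Ck^5$,
as required.

\emph{Let $6\le l\le9$.} Then $w=0$ and $|u|=\rho/2$. If $z$ is near and
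$M_z\le k$, then $|\langle z,u\rangle|\le Ck^{-9}$. So $z$ is within $k^{-3}$ of
$\pm k\nu$, where $\nu$ is a unit normal to $u$, and there are at most two such
$z$. Hence we can choose $\tau\in\{k^{1/27},k^{1/9},k^{1/3}\}$ so that no $M_z$
lies in $(\tau,\tau^3]$. Let $T'(s)$ be the block formed by the near $z$ with
$M_z\le\tau$, and let $j\le2$ be its size.

For these $z$ we have $F_z=lk^{2l-2}P_z+O(\tau^2k^{-2l})$. Up to an error
$O(k^{-11})$, $\det T'(s)$ is therefore a polynomial of degree $2j$ with leading
coefficient $(lk^{2l-2}|u|^2)^j\ge k^{-0.04}$. Thus
$\max|\det T'|\ge ck^{-0.04}$. Taking $\det T'$ as the additional polynomial, we
obtain at $s_0$
\[
\|T'^{-1}\|\le C\tau k^{0.05},\qquad \|T''^{-1}\|\le2k^{0.01}\tau^{-3}.
\]
This gives \eqref{blocks}, because $2/27>0.06$.

\emph{Let $l\ge10$.} If $|w|\le\rho^2/(100k)$, the coefficient of $s^2$ in
\eqref{Pz} is at least $c\rho^2$ for every near $z$. Otherwise the coefficient of
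$s^4$ is at least $c\rho^4/k^2$. In both cases
$M_z\ge ck^{2l-4}\rho^4\ge ck^{-4.04}$ for all near $z$.

Suppose that for two distinct near points $z,z'$ all coefficients in \eqref{Pz}
have modulus at most $c_1\rho^2$, with $c_1$ small. Then $|w|\le\sqrt{c_1}\rho$
and $|u|\ge\rho/3$. By the coefficient of $s$, each of $z,z'$ is within $C\rho$ of
$\pm k\nu$. As $|z-z'|\ge c/L$, the signs are opposite, and $|z+z'|\le C\rho$. The
sum of the two coefficients of $s^2$ is then at least
$(2/9-C\sqrt{c_1})\rho^2>2c_1\rho^2$, a contradiction.

So $M_z\ge ck^{2l-2}\rho^2\ge ck^{7.98}$ for all near $z$ with at most one
exception. Let $T'$ be the exceptional entry. By \eqref{remez},
$\|T'^{-1}\|\le k^5$ and $\|T''^{-1}\|\le k^{-7}$, which gives \eqref{blocks}.
\end{proof}

\subsection{Next Steps of Approximation.}\label{next}

\begin{Lem}[Counting Lemma]\label{lattice}
Let $l\ge6$. There are constants $C_1,C_2$ with the following property. Let $L$ be
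large, and let $X\subset[0,b_1]\times[0,b_2]$ have complexity at most $M$ and
contain no test arc of diameter greater than $L^{-C_1}$. Then
\[
\#\bigl(X\cap(t+\Lambda_L)\bigr)\le M^{C_2}L^{\eta_l+\beta}\qquad\text{for all }t\in\R^2 .
\]
\end{Lem}

\begin{proof}
Linear changes of variables preserve test arcs, so we may assume $\Lambda=\Z^2$
and $t\in[0,1]^2$. Fix $D$ with $4/(D+3)\le\beta/2$. Put $j=(D+1)(D+2)/2$ and
$C_1=Dj+1$.

Vertical segments in $X$ have length $O(L^{-C_1})$. By (F1), $X$ lies within
$O(L^{-C_1})$ of a subset of the unit square of dimension at most one and
complexity at most $M^C$. Cover this subset by $CM^C$ maps $\phi$ as in (F2), and
cut the domain of each map into intervals of length at most $h=cL^{-4/(D+3)}$.

Take $j$ points $t+p_i$, with $p_i\in L^{-1}\Z^2$, lying within $O(L^{-C_1})$ of
points $\phi(\sigma_i)$, where all $\sigma_i$ belong to one such interval. Form
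the $j\times j$ determinant $\Delta=\det(p_i^\alpha)$ of the monomials of degree
$|\alpha|\le D$. Then $L^{Dj}\Delta\in\Z$. Replacing $p_i$ by $\phi(\sigma_i)-t$
changes $\Delta$ by $O(L^{-C_1})$. The new determinant is
$\prod_{i<i'}(\sigma_{i'}-\sigma_i)$ times a determinant of bounded divided
differences. Since $j-1=D(D+3)/2$, we get
\[
|\Delta|\le C\bigl(h^{j(j-1)/2}+L^{-Dj-1}\bigr)<L^{-Dj}
\]
if $c$ is small. So $\Delta=0$. Hence all lattice points attached to one interval
lie on a single curve of degree at most $D$. It follows that
$X\cap(t+\Lambda_L)$ is covered by $CM^CL^{\beta/2}$ curves of degree at most $D$
that are irreducible over $\R$.

A curve of this kind that is not absolutely irreducible has at most $D^2$ real
points. Consider next a line or, if $l\ge10$, a parabola. By (F1) it meets $X$ in
at most $M^C$ connected pieces. Every closed subarc of a piece is a test arc
contained in $X$, so a piece contains at most one lattice point. By (F3) and (F4),
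each of the remaining curves contains $O(L^{\eta_l+\beta/4})$ points of
$t+\Lambda_L$ in the square. Summing over the curves proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
Let $n\ge2$ if $l\le5$, and $n\ge3$ if $l\ge6$. Assume \eqref{An} at all earlier
steps. We verify the hypotheses of Lemma \ref{cartan}.

If $l\le5$, take $\delta=1$. Then $k\le CL_1^2$, and \eqref{count} and
\eqref{growth} give $N_n(t,1)\le Ck^2L_n^2\le L_n^{2+2\beta}$. This is (a).

If $l\ge6$, take $\delta=\epsilon_{n-2}$. By \eqref{fold}, \eqref{count} and
Corollary \ref{sets},
\[
N_n(t,\delta)\le\sum_{q\in\Lambda_n\cap K_{n-2}}N_{n-2}(t+q,2\epsilon_{n-2})
\le Ck^2L_{n-2}^2\,\#\bigl(X_{n-2}\cap(t+\Lambda_n)\bigr).
\]
By Corollary \ref{thin} at step $n-2$, the set $X_{n-2}$ contains no test arc of
diameter greater than $\omega_{n-2}\le L_n^{-C_1}$. So Lemma \ref{lattice} gives
\[
N_n(t,\delta)\le(kL_{n-2})^{C_3}L_n^{\eta_l+\beta}.
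\]
The exponent $C_3$ comes from Corollary \ref{sets} and Lemma \ref{lattice}, and
does not depend on $B$. We now fix $B\ge B_0$ with $B\beta\ge C_3(1+2/s_1)$. Since
$k\le L_{n-2}^{2/s_1}$ and $L_n\ge L_{n-2}^B$, condition (a) follows.

In both cases, let $\gamma$ have diameter $\rho=c_0\delta k^{1-2l}$. Apply
\eqref{An} at step $n-1$ to the arcs $\gamma+q$, $q\in\Lambda_n\cap K_{n-1}$. The
set of $s$ for which $d_{n-1}(\gamma(s)+q)\le4\epsilon_{n-1}$ for some $q$ has
measure at most $L_n^2\omega_{n-1}/\rho$. By \eqref{growth} this is less than one.
At any other $s$, \eqref{fold} gives $d_n(\gamma(s))\ge3\epsilon_{n-1}\ge\omega_n$.
This is (b).
\end{proof}

\section{Isoenergetic Curves and the Bethe--Sommerfeld Property.}

\subsection{A Functional Preserved by Folding.}

Write $t=(x,y)$. A \emph{step function} of complexity at most $M$ is a
$\Lambda_L$-periodic function $f:\R^2\to\Z$ with $|f|\le M$ whose level sets in
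$K_L$ have complexity at most $M$. By (F1), away from finitely many abscissas per
period, $f$ is constant between consecutive analytic graphs $y=y_i(x)$. Let $m_i$
be the jump of $f$ across the $i$-th graph as $y$ increases. Put
$\Phi(u)=\max\{-1,\min\{1,k^2u\}\}$ and
\[
J_x(f)=\sum_im_i\,\Phi\bigl(y_i''(x)\bigr),\qquad J(f)=\int_0^{b_1/L}J_x(f)\,dx,
\]
where the graphs are counted modulo the vertical period.

The number $J(f)$ does not depend on the decomposition. It is additive in $f$ and
vanishes on constants, and $|J_x(f)|\le M^C$. For $L'\ge L$ consider the folded
function $f^\flat(t)=\sum_{q\in\Lambda_{L'}\cap K_L}f(t+q)$, regarded as
$\Lambda_{L'}$-periodic. The cells $K_{L'}+q$ tile $K_L$, and translations preserve
jumps and second derivatives. Therefore
\begin{equation}\label{inv}
J(f^\flat)=J(f).
\end{equation}

We need the elementary sublevel estimate for a $C^2$ function $u$ on an interval:
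\begin{equation}\label{vdc}
|u''|\ge a\quad\Longrightarrow\quad\mes\{|u|\le a^3\}\le Ca .
\end{equation}

\begin{Lem}\label{stab}
Let $f$ be a step function of complexity at most $M$, and let $0<a^3<b_2/L$. For
all $x\in[0,b_1/L)$ outside a set of measure at most $M^Ca$ the following holds.
Let the jumps of $f(x,\cdot)$ be covered, modulo the period, by disjoint open
intervals $I$ of length at most $a^3$. Let $[f]_I$ be the sum of the jumps in $I$
and, if $[f]_I\neq0$, let $y_I$ be any of the graphs passing through $I$. Then
\[
\Bigl|J_x(f)-\sum_{[f]_I\ne0}[f]_I\,\Phi\bigl(y_I''(x)\bigr)\Bigr|\le M^Ck^2a .
\]
\end{Lem}

\begin{Cor}\label{drift}
$\sum_{n\ge1}|J(\tilde f_{n+1})-J(\tilde f_n)|\le1$.
\end{Cor}

\begin{proof}
Take two graphs in the same or in adjacent vertical periods. By (F1), the set
where $|y_i''-y_j''|\ge a$ has at most $M^C$ components. By \eqref{vdc}, outside a
set of $x$ of measure $M^Ca$, the inequality $|y_i-y_j|\le a^3$ implies
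$|y_i''-y_j''|<a$ for all such pairs. As $\Phi$ has Lipschitz constant $k^2$, the
lemma follows.

By \eqref{fold} and Corollary \ref{sets}, the step function
$f=\tilde f_{n+1}-\tilde f_n^\flat$ vanishes outside the closed set
\[
\bigl\{t: d_n(t+q)\le4\epsilon_n\text{ for some }q\in\Lambda_{n+1}\cap K_n\bigr\}.
\]
Put $a=\omega_n^{1/4}$. By Corollary \ref{thin}, this set meets each vertical
period in measure at most $L_{n+1}^2\omega_n<a^3$. So the intersection can be
covered by disjoint open intervals $I$ of length at most $a^3$, and $[f]_I=0$ for
each of them. The lemma and \eqref{inv} give
$|J(\tilde f_{n+1})-J(\tilde f_n)|=|J(f)|\le L_{n+1}^C\omega_n^{1/4}$. The sum of
these bounds is at most one for large $m$.
\end{proof}

\subsection{The Isoenergetic Curve of the First Approximant.}

In this subsection $L=L_1\asymp k^{s_1}$. We show that most of the curve
$\{d_1=0\}$ bends in the same way as the circle $|z|=k$. The first lemma bounds
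the size of the whole curve.

\begin{Lem}\label{var}
Let $\mathcal V(x)$ be the sum of the moduli of the jumps of $f_1(x,\cdot)$ over
one period. Then
\[
\mathcal V(x)\le2\,\#\{\xi\in x+(b_1/L)\Z:|\xi|\le k\}+4 .
\]
\end{Lem}

\begin{proof}
Let $D(y)$ be the diagonal part of $H_1(x,y)$, and let $W$ be the remaining part.
For real $\xi$ and $|\operatorname{Im}y|\le1$, the number $w=\xi^2+y^2$ is within
$C(1+|w|)^{1/2}$ of the positive semiaxis. Hence $w^l\neq-\lambda$ and
\begin{equation}\label{roots}
|w^l-\lambda|\ge ck^{2l-2}\bigl|y-\sqrt{k^2-\xi^2}\bigr|\,\bigl|y+\sqrt{k^2-\xi^2}\bigr| .
\end{equation}
Since $l\ge2$, the operator $(D(y)+\lambda)^{-1}$ is of trace class. So
\[
\Delta_\alpha(y)=\det\bigl[(D(y)+\alpha W-\lambda)(D(y)+\lambda)^{-1}\bigr],\qquad0\le\alpha\le1,
\]
is holomorphic and periodic in the strip $|\operatorname{Im}y|<1$.

As $L=o(k)$, at most two $\xi\in x+(b_1/L)\Z$ satisfy $0<\xi^2-k^2\le1$. Choose
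$\tau\in\{\frac14,\frac12,\frac34\}$ at distance at least $\frac18$ from the
corresponding numbers $\sqrt{\xi^2-k^2}$. By \eqref{roots}, on the lines
$\operatorname{Im}y=\pm\tau$ all entries of $D(y)-\lambda$ have modulus at least
$ck^{2l-2}>v$. Thus $\Delta_\alpha\ne0$ on these lines. By the argument principle,
the number of zeros of $\Delta_\alpha$ per period between the lines does not depend
on $\alpha$. For $\alpha=0$ it obeys the stated bound. Finally, the modulus of a
jump of $f_1(x,\cdot)$ at $y$ is at most $\dim\ker(H_1(x,y)-\lambda)$, which is at
most the order of the zero of $\Delta_1$ at $y$.
\end{proof}

Let $L_0$ be the largest power of two not exceeding $\min\{L_1,k^{1/100}\}$. Put
$\theta_0=k^{-1/10}$ and $\theta_1=k^{-1-s_1}$. Call a point $z=(z_1,z_2)$ of the
circle $|z|=k$ \emph{non-resonant} if $|z_1|\le0.9k$ and
\begin{equation}\label{nonres}
\bigl||z+p|^2-k^2\bigr|\ge\theta_i\quad\text{for all }p\in\Lambda_{L_i}\setminus\{0\},\quad i=0,1 .
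\end{equation}

\begin{Lem}[Geometric Lemma]\label{geom}
Condition \eqref{nonres} fails only on a part of the circle of length $o(k)$.
\end{Lem}

\begin{proof}
Fix $i$ and $p$. Let $r=|p|$, and let $\varphi$ be the angle between $z$ and $p$.
The condition fails when $|\cos\varphi+r/2k|<\theta_i/(2kr)$. This is impossible
for $r>2k+2/L_i$. There are $O(kL_i)$ points $p$ with $|r-2k|\le2/L_i$, and each
excludes a set of angles of measure $O(\sqrt{\theta_i}/k)$. Each of the remaining
$p$ excludes measure $O\bigl(\theta_i(kr)^{-1}(1-r/2k)^{-1/2}\bigr)$. An annulus of
radius $r\ge c/L_i$ and width $1/L_i$ contains $O(rL_i)$ lattice points, so these
terms add up to $O(\theta_iL_i^2)$. It remains to note that
$L_i\sqrt{\theta_i}=o(1)$.
\end{proof}

\begin{Lem}\label{arc}
Let $z$ be non-resonant and $\varsigma=-\sgn z_2$. In the disc of radius
$c\theta_1/k$ about $z$, the set $\{d_1=0\}$ is an analytic graph $y=Y(x)$, with
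\[
|Y(z_1)-z_2|\le Ck^{-4},\qquad \varsigma Y''\ge1/(2k).
\]
The jump of $f_1$ across this graph is $\varsigma$.
\end{Lem}

\begin{proof}
For $i=0,1$ put $g_i=k^{2l-2}\theta_i$, which tends to infinity with $k$. Let
$\mathcal B_i$ be the complex ball $|t-z|\le c'\theta_i/k$, with $c'$ small. By
\eqref{lip} and \eqref{nonres}, for $t\in\mathcal B_i$ we have
$|t^{2l}-\lambda|\le g_i/8$, while all other diagonal entries of
$H_{L_i}(t)-\lambda$ have modulus at least $g_i/2$. So $H_{L_i}(t)$ has exactly one
eigenvalue $e_i(t)$ within $g_i/4$ of $\lambda$. It is simple and holomorphic, and
its Riesz projection has norm $O(1)$.

The potential has zero diagonal, so the Schur complement formula gives
$|e_0-t^{2l}|\le C/g_0$ in $\mathcal B_0$. Interpolating linearly between
$W_{L_0}$ and $W_{L_1}$ in $\ell^2(\Lambda_{L_1})$ gives
$|e_1-e_0|\le C\epsilon(L_0)$ in $\mathcal B_1$, and this is smaller than any power
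of $1/k$.

Write $e_1^{1/l}=x^2+y^2+\psi$. In $\mathcal B_0$ we have
$e_0^{1/l}-x^2-y^2=O(k^{2-2l}/g_0)=O(k^{-3.9})$, and the radius of $\mathcal B_0$ is
$c'k^{-1.1}$. By Cauchy's estimates, in the ball of half the radius of
$\mathcal B_1$ we get $|\psi|\le k^{-3}$, and the first and second derivatives of
$\psi$ are at most $k^{-1}$. As $|z_2|\ge0.4k$, the equation $x^2+y^2+\psi=k^2$
defines a graph $Y$ with $|Y(z_1)-z_2|\le Ck^{-4}$ and $|Y'|\le C$. Moreover,
\[
(2Y+\psi_y)Y''=-\bigl(2+2Y'^2+\psi_{xx}+2\psi_{xy}Y'+\psi_{yy}Y'^2\bigr),
\]
which gives the bound for $Y''$. The jump is $\varsigma$ because $\partial_ye_1$ has
the sign of $z_2$.
\end{proof}

\begin{Lem}\label{init}
$J(\tilde f_1)\ge3k$.
\end{Lem}

\begin{proof}
Let $\mathcal G(x)$ be the number of non-resonant $z$ with $z_1\in x+(b_1/L)\Z$. By
Lemmas \ref{geom} and \ref{var},
\begin{equation}\label{GV}
\int_0^{b_1/L}\mathcal G\,dx=3.6k-o(k),\qquad\int_0^{b_1/L}\mathcal V\,dx\le4k+o(k).
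\end{equation}
By Lemma \ref{arc} and periodicity, each such $z$ gives a zero of $d_1(x,\cdot)$,
which we call \emph{regular}. It is at distance at least $c\theta_1/k$ from all
other zeros. Different points $z,z'$ give different zeros modulo the period.
Otherwise we would have $|z'-z-p|\le Ck^{-4}$ for some
$p\in\Lambda_L\setminus\{0\}$, contrary to \eqref{nonres}. Covering the
non-resonant points by discs from Lemma \ref{arc}, we see that all regular zeros
lie, modulo $\Lambda_L$, on at most $k^4$ graphs $Y$.

Put $a=\omega_1^{1/4}$. Compare one of these graphs $Y$ with a graph $y_i$ of the
step function $\tilde f_1$. The set where $\varsigma y_i''<k^{-2}$ has at most $k^C$
components, and on it $\varsigma(Y-y_i)''\ge a$. By \eqref{vdc}, outside a set of
$x$ of measure $k^Ca$ we have, for all such pairs,
\begin{equation}\label{sign}
|Y(x)-y_i(x)|\le a^3\quad\Longrightarrow\quad\Phi\bigl(y_i''(x)\bigr)=\varsigma .
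\end{equation}

Take $x$ outside this set and outside the exceptional set of Lemma \ref{stab}. By
Corollary \ref{thin}, the closed set $\{y:d_1(x,y)\le\epsilon_1\}$ can be covered,
modulo the period, by disjoint open intervals $I$ of length at most $a^3$. Off
this closed set, $\tilde f_1$ and $f_1$ are equal and locally constant. Hence
$[\tilde f_1]_I=[f_1]_I$ for each $I$.

An interval containing a regular zero contains no other zero, and by
\eqref{sign} it contributes $\varsigma^2=1$ to the sum in Lemma \ref{stab}. The
other intervals contribute at least $-(\mathcal V(x)-\mathcal G(x))$ together. Thus
$J_x(\tilde f_1)\ge2\mathcal G(x)-\mathcal V(x)-k^Ca$. The excluded values of $x$
change the integrals by at most $k^Ca$. By \eqref{GV},
$J(\tilde f_1)\ge3.2k-o(k)$.
\end{proof}

\subsection{Proof of the Bethe--Sommerfeld Property.}

\begin{Thm}\label{BS}
Every sufficiently large $\lambda$ belongs to the spectrum of $H$.
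\end{Thm}

\begin{proof}
Choose $m$ satisfying \eqref{range}. By Lemma \ref{init} and Corollary \ref{drift},
$J(\tilde f_n)\ge3k-1$ for all $n$. Suppose $\lambda\notin\sigma(H)$. Since
$\|H-H_n\|\le\epsilon_n\to0$, for large $n$ we have $d_n>\epsilon_n$ everywhere.
Then $\tilde f_n=f_n$ is constant and $J(\tilde f_n)=0$, a contradiction.
\end{proof}

\section{Absolute Continuity of the Spectrum.}

\subsection{Approximating Measures.}

Fix a large $\lambda=k^{2l}$ and choose $m$ with $2^{m-1/2}\le k<2^{m+1/2}$. Then
Theorem \ref{est} holds, with the same scales $L_n$, at every energy in
$[\lambda-2,\lambda+2]$.

Let $F\in L_2(\R^2)$ be a function whose Fourier transform is the indicator of a
cell $p+K_L$, where $L$ is a power of two and $p\in\Lambda_L$. Such functions span
a dense subspace. Let $\mu$ be the spectral measure of $H$ for $F$. Below, $n\ge3$
is so large that $L_n\ge L$. Then the vector
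$F_n=(\widehat F(t+q))_{q\in\Lambda_n}$ does not depend on $t\in K_n$, and
$\|F_n\|\le L_n$. Take $A$ and $U$ from Lemma \ref{model} for the period $L_n$, and
define a positive measure $\mu_n$ by
\[
\int\phi\,d\mu_n=\int_{K_n}\bigl\langle\phi(A(t))g(t),g(t)\bigr\rangle\,dt,\qquad
g(t)=U(t)^*F_n .
\]

\begin{Lem}\label{weak}
If $\phi\in C^2$ is supported in $[\lambda-\frac12,\lambda+\frac12]$, then
\[
\Bigl|\int\phi\,d\mu-\int\phi\,d\mu_n\Bigr|\le CL_n^2\,\epsilon_n\|\phi\|_{C^2}.
\]
\end{Lem}

\begin{proof}
For self-adjoint $S,S'$ with bounded difference,
$\|e^{i\tau S}-e^{i\tau S'}\|\le|\tau|\,\|S-S'\|$. By Fourier inversion,
$\|\phi(S)-\phi(S')\|\le C\|\phi\|_{C^2}\|S-S'\|$. Apply this to the pairs $H,H_n$
and $A^0,A$. Then use $\|U-U^0\|\le\epsilon_n$ and the identity
$\phi(H_n(t))=U^0(t)\phi(A^0(t))U^0(t)^*$.
\end{proof}

In the next lemma, the norm of a measure is its total variation.

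\begin{Lem}\label{shift}
If $|h|\le\epsilon_{n-2}$, then $\|\mu_n(\cdot+h)-\mu_n\|\le L_n^C\omega_{n-2}$.
\end{Lem}

\begin{proof}
It suffices to prove this bound for the measure obtained by fixing $x$ and
integrating over $y$ only. Let $e_i(y)$ be the distinct eigenvalues of $A(x,y)$.
Let $w_i(y)\le4L_n^2$ be the squared norm of the projection of $g(x,y)$ onto the
corresponding eigenspace. On each rectangle of Lemma \ref{model}, $w_i(y)$ is the
residue at $z=e_i(y)$ of $\langle(z-A)^{-1}g,g\rangle$. The latter is a rational
function of $(y,z)$ of degree at most $L_n^C$.

By (F1), the range of $y$ can therefore be cut into at most $L_n^C$ intervals with
the following properties. On each of them the $e_i$ and $w_i$ are analytic. Each
$e_i$ is either constant, or has $e_i'\ne0$ with $w_i/|e_i'|$ monotone.

Our measure is thus a sum of at most $L_n^C$ measures $\varrho$, each the image of
$w_i\,dy$ on one interval under $e_i$. Each $\varrho$ is either an atom, or has a
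density that is monotone on an interval and zero outside it. In both cases
\[
\|\varrho(\cdot+h)-\varrho\|\le2\sup_{\lambda'}\varrho\bigl([\lambda',\lambda'+|h|]\bigr).
\]
Suppose $e_i(y)\in[\lambda',\lambda'+|h|]$. Then $|\lambda'-\lambda|\le2$, and
$H_n(x,y)$ has an eigenvalue within $2\epsilon_{n-2}$ of $\lambda'$. By
\eqref{fold}, one of the operators $H_{n-2}((x,y)+q)$, $q\in\Lambda_n\cap K_{n-2}$,
has an eigenvalue within $3\epsilon_{n-2}$ of $\lambda'$. By Corollary \ref{thin}
at the energy $\lambda'$, such $y$ form a set of measure at most
$L_n^2\omega_{n-2}$. So the supremum is at most $4L_n^4\omega_{n-2}$.
\end{proof}

\subsection{Proof of Absolute Continuity.}

\begin{Thm}\label{AC}
For every sufficiently large $\lambda$, the spectrum of $H$ in
$I=(\lambda-\frac14,\lambda+\frac14)$ is purely absolutely continuous.
\end{Thm}

\begin{proof}
Take a non-negative $\chi\in C_0^\infty(-1,1)$ with integral one, and put
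$\chi_j=\epsilon_j^{-1}\chi(\cdot/\epsilon_j)$. For $j=n-1$ and $j=n-2$, Lemmas
\ref{weak} and \ref{shift} give
\[
\sup_I|(\mu-\mu_n)*\chi_j|\le CL_n^2\epsilon_n\epsilon_{n-1}^{-3},\qquad
\|\mu_n*\chi_j-\mu_n\|\le L_n^C\omega_{n-2}.
\]
Consequently,
\[
\|\mu*\chi_{n-1}-\mu*\chi_{n-2}\|_{L_1(I)}\le
CL_n^2\epsilon_n\epsilon_{n-1}^{-3}+2L_n^C\omega_{n-2}.
\]
The right side is summable in $n$, so $\mu*\chi_n$ converges in $L_1(I)$. It also
converges weakly to $\mu$. Hence $\mu$ is absolutely continuous on $I$. This means
that the projection onto the singular subspace of $H$ for $I$ annihilates $F$. The
functions $F$ span a dense subspace, so this projection is zero.
\end{proof}

Theorems \ref{BS} and \ref{AC} together prove Theorem \ref{main}, since all lower
bounds imposed on $\lambda$ depend only on $l,\eta,\hat C,\Gamma$.

\end{document}
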